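\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,tikz}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\setlist{topsep=3pt,partopsep=0pt,itemsep=1pt,parsep=0pt}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{\bf The maximum induced path number of a connected cubic graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{induced path number} $\rho(G)$ of a graph $G$ is the least number of vertex disjoint induced paths that together contain all its vertices. We prove that, for every even $n\ge6$, the maximum of $\rho(G)$ over all connected cubic graphs on $n$ vertices is exactly $\lfloor(3n+2)/10\rfloor$. Akbari, Horsley and Wanless had placed this maximum between $5n/18-O(1)$ and $(n-1)/3$ for $n>6$.

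Let $c_k$ be the limit, as $n\to\infty$, of the maximum of $\rho(G)/n$ over connected $k$-regular graphs on $n$ vertices, so that $c_3=3/10$. We also show that $\frac12-c_k$ has order $k^{-1}$ for even $k$ and order $k^{-2}$ for odd $k$. The result for even $k$ disproves a conjecture of the same authors.

\bigskip\noindent
Keywords: Induced path, path factor, cubic graph, subcubic graph, regular graph.

\noindent
Classifications: 05C70, 05C38, 05C35.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. An \emph{induced path factor} (IPF) of a graph $G$ is a collection of induced paths of $G$ whose vertex sets partition $V(G)$. A single vertex counts as a path. The least number of paths in an IPF is the \emph{induced path number} $\rho(G)$. Our main result determines how large this number can be for a connected cubic graph of any given order.

\begin{theorem}\label{t:main}
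Let $n\ge6$ be even. Every connected cubic graph $G$ on $n$ vertices satisfies
\[
\rho(G)\le\left\lfloor\frac{3n+2}{10}\right\rfloor,
\]
and some connected cubic graph on $n$ vertices attains this bound.
\end{theorem}

Akbari, Horsley and Wanless \cite{AHW} proved that $\rho(G)\le(n-1)/3$ for every connected cubic graph on $n>6$ vertices, and constructed such graphs with $\rho(G)\ge5n/18-O(1)$. To our knowledge these were the best bounds known. More generally, they considered the maximum $\M_n$ of $\rho(G)$ over connected $k$-regular graphs on $n$ vertices, and proved that $c_k=\lim\M_n/n$ exists for each fixed $k\ge2$, as $n\to\infty$ with $nk$ even. Their bounds give $5/18\le c_3\le1/3$. The true value is neither end of this interval.

\begin{corollary}
We have $c_3=3/10$.
\end{corollary}

Induced path numbers were first studied by Chartrand et al.~\cite{cha}, and computing them is NP-hard \cite{le}. If the paths are not required to be induced then far fewer are needed: Reed \cite{Reed} showed that $\lceil n/9\rceil$ disjoint paths cover any connected cubic graph of order $n$. For general graphs, Penev et al.~\cite{pen} bounded $\rho(G)$ in terms of the matching number and studied when their bound is tight. For regular graphs, Akbari, Maimani and Seify \cite{AMS} deduced the following from a theorem of Egawa, Kano and Kelmans \cite{EKK}.

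\begin{theorem}[\cite{AMS}]\label{t:AMS}
Every connected regular graph, other than a complete graph of odd order, has an IPF in which each path has at least two vertices.
\end{theorem}

Thus $c_k\le1/2$. It was shown in \cite{AHW} that $c_k\ge\frac12-\frac1{2k-2}$ for even $k\ge4$ and that $c_k\ge\frac12-\frac{3k-4}{k^2(k-1)}$ for odd $k\ge5$. That paper closes with the conjecture that $c_k=\frac12-O(k^{-2})$ regardless of the parity of $k$. Our second result shows that this conjecture is false, and finds the order of $\frac12-c_k$ for both parities.

\begin{theorem}\label{t:regular}
Let $k\ge3$. Then
\begin{align*}
\frac1{48k}&\le\frac12-c_k\le\frac1{2k-2}&&\text{if $k$ is even,}\\
\frac1{6k^2}&\le\frac12-c_k\le\frac3{k^2+k+2}&&\text{if $k$ is odd.}
\end{align*}
\end{theorem}

The right-hand inequality for even $k$ is the bound from \cite{AHW} just quoted; the other three inequalities are proved here.

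The upper bound in \cite{AHW} for cubic graphs is obtained by building paths along a suitable $2$-factor. We instead prove a weighted inequality for all connected subcubic graphs, by deleting a longest induced path whose complement is connected. Passing to subcubic graphs to strengthen an induction is a familiar device in work on independent sets (see \cite{FL}), and non-separating induced paths and cycles have been used since the work of Tutte \cite{Tut} and of Thomassen and Toft \cite{TT}. We need no results from those papers, and our proof of Theorem~\ref{t:main} is self-contained.

In \S\ref{s:prelim} we fix notation and give two elementary lemmas. The weighted inequality is proved in \S\ref{s:subcubic}. In \S\ref{s:cubic} we construct the extremal graphs and complete the proof of Theorem~\ref{t:main}. Theorem~\ref{t:regular} is proved in \S\ref{s:regular}.

\section{Preliminaries}\label{s:prelim}

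We write $[v_1,\dots,v_t]$ for a path and $(v_1,\dots,v_t)$ for a cycle, listing the vertices in order. For $S\subseteq V(G)$, the subgraph induced by $S$ is $G[S]$, and $G-S=G[V(G)\setminus S]$. A graph is \emph{subcubic} if no vertex has degree greater than $3$, and a \emph{leaf} is a vertex of degree $1$. We write $K_m^-$ for $K_m$ with one edge deleted. A connected bridgeless subcubic graph with at least three vertices is $2$-connected, since a cut vertex of degree at most $3$ is incident with a bridge.

Our lower bounds on induced path numbers come from the following count.

\begin{lemma}\label{l:pieces}
Let $V(G)$ be the disjoint union of a possibly empty set $X$ and nonempty sets $V_1,\dots,V_s$. Let $e$ be the number of edges of $G$ that join two different sets $V_i$. Then
\[
\rho(G)\ge\sum_{i=1}^s\rho(G[V_i])-|X|-e.
\]
\end{lemma}

\begin{proof}
The paths of a minimum IPF of $G$ have $|V(G)|-\rho(G)$ edges in total. Those edges that lie inside $V_i$ define an IPF of $G[V_i]$, so there are at most $|V_i|-\rho(G[V_i])$ of them. At most $2|X|$ of the edges meet $X$, and at most $e$ others remain. Adding these estimates gives the result.
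\end{proof}

The next lemma will be used to lengthen a path without disconnecting its complement.

\begin{lemma}\label{l:noncut}
Let $H$ be a $2$-connected graph and let $S$ be a nonempty set of vertices such that $H-S$ is connected and has at least two vertices. Then at least two vertices of $H-S$ have a neighbour in $S$ and are not cut vertices of $H-S$.
\end{lemma}

\begin{proof}
At least two vertices of $H-S$ have a neighbour in $S$, since $H$ is $2$-connected. So we may assume that $H-S$ has a cut vertex. It then has two endblocks. If $B$ is one of them and $c$ is the cut vertex of $H-S$ in $B$, then some vertex of $B-\{c\}$ has a neighbour in $S$, as otherwise $c$ would be a cut vertex of $H$. The two endblocks supply the two required vertices.
\end{proof}

\section{Induced path factors of subcubic graphs}\label{s:subcubic}

\begin{definition}
A vertex of a subcubic graph $G$ is \emph{heavy} if it has degree $3$ or lies on a cycle, and is \emph{light} otherwise. Its \emph{weight} is $12-3\deg_G(v)$ if it is heavy and $8-3\deg_G(v)$ if it is light. The sum of the weights of all vertices is denoted by $w(G)$.
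\end{definition}

So vertices of degrees $0$, $1$ and $3$ have weights $8$, $5$ and $3$ respectively. A vertex of degree $2$ has weight $6$ if it lies on a cycle and weight $2$ if it does not. If $G$ has $h(G)$ heavy vertices, then
\begin{equation}\label{e:weight}
w(G)=8|V(G)|-6|E(G)|+4h(G).
\end{equation}
A vertex that is light in $G$ is light in every subgraph of $G$ that contains it. This section is devoted to the following theorem.

\begin{theorem}\label{t:subcubic}
If $G$ is a connected subcubic graph other than $K_4$, then $10\rho(G)\le w(G)+2$.
\end{theorem}

The weights are chosen so that deleting an induced path of degree $3$ vertices changes $w$ by an amount that does not depend on the length of the path, but only on how many of the remaining vertices become light. Four such vertices are enough to pay for the path. If the path cannot be extended without disconnecting its complement, then each of its ends supplies two. Most of the work concerns the case in which the two ends have a common neighbour.

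For the rest of this section, $G$ is a counterexample to Theorem~\ref{t:subcubic} of minimum order. No proper induced subgraph of $G$ is a $K_4$, so the theorem applies to every connected proper induced subgraph of $G$.

\begin{lemma}\label{l:bridge}
Every bridge of $G$ is incident with a leaf.
\end{lemma}

\begin{proof}
Suppose that $x_1x_2$ is a bridge whose deletion leaves components $G_1$ and $G_2$, each with at least two vertices, where $x_i\in V(G_i)$. Let $w_i$ be the total weight in $G$ of the vertices of $G_i$, so that $w(G)=w_1+w_2$. Let $G_i^+$ be the graph obtained from $G_i$ by attaching a new leaf to $x_i$. Then $w(G_i^+)=w_i+5$. Also $w(G_i)\le w_i+3$, because $x_i$ is the only vertex whose weight in $G_i$ can differ from its weight in $G$. Both $G_i$ and $G_i^+$ are smaller than $G$ and neither is $K_4$, so
\begin{equation}\label{e:sides}
10\rho(G_i)\le w_i+5\qquad\text{and}\qquad10\rho(G_i^+)\le w_i+7.
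\end{equation}

Suppose that, for both values of $i$, some minimum IPF of $G_i$ has a path that ends at $x_i$. Joining these two paths by the bridge gives an induced path. Hence $\rho(G)\le\rho(G_1)+\rho(G_2)-1$, and $10\rho(G)\le w(G)$ by \eqref{e:sides}, a contradiction.

So we may assume that no minimum IPF of $G_1$ has a path that ends at $x_1$. Delete the new leaf from a minimum IPF of $G_1^+$. Either a whole path disappears, or we obtain an IPF of $G_1$ with a path that ends at $x_1$. In both cases $\rho(G_1)\le\rho(G_1^+)-1$, and so $10\rho(G_1)\le w_1-3$. Therefore
\[
10\rho(G)\le10\rho(G_1)+10\rho(G_2)\le(w_1-3)+(w_2+5)=w(G)+2,
\]
which is again a contradiction.
\end{proof}

Let $G^\circ$ be the graph obtained from $G$ by deleting its leaves.

\begin{lemma}\label{l:core}
The graph $G^\circ$ is $2$-connected, and $\rho(G)\ge3$.
\end{lemma}

\begin{proof}
If $G$ is a tree then, by Lemma~\ref{l:bridge}, it is one of $K_1$, $K_2$, $K_{1,2}$ and $K_{1,3}$. These have weights $8,10,12,18$ and induced path numbers $1,1,1,2$, so none is a counterexample. Hence $G^\circ$ contains a cycle. It is connected, and it is bridgeless by Lemma~\ref{l:bridge}, so it is $2$-connected.

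Let $n_i$ be the number of vertices of degree $i$ in $G^\circ$. A vertex of degree $2$ in $G^\circ$ either has weight $6$ in $G$, or has weight $3$ and is adjacent to a leaf of weight $5$. Thus $w(G)\ge6n_2+3n_3$. Now $n_3$ is even. If $n_3=0$ then $n_2\ge3$, if $n_3=2$ then $n_2\ge2$, and if $n_3=4$ then $n_2\ge1$ because $G\ne K_4$. So $w(G)\ge18$ in every case, and $10\rho(G)>w(G)+2\ge20$.
\end{proof}

It follows that every vertex of $G$ other than a leaf is heavy and is adjacent to at most one leaf.

Call an induced path $P$ of $G$ \emph{removable} if $R=G-V(P)$ is connected. Since $\rho(G)\ge3$, the graph $R$ is then neither empty nor a path, so it has at least three vertices. In particular, no vertex of $R$ with a neighbour on $P$ is a leaf of $G$, because it would be isolated in $R$. For a removable path $P$, let $a(P)$ and $b(P)$ be the numbers of vertices of $P$ whose degrees in $G$ are $1$ and $2$ respectively. Let $j(P)$ be the number of vertices of $R$ that are heavy in $G$ but light in $R$.

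\begin{lemma}\label{l:gain}
Every removable path $P$ satisfies $4a(P)+3b(P)+2j(P)\le7$.
\end{lemma}

\begin{proof}
Let $R=G-V(P)$. Then
\[
w(G)+2<10\rho(G)\le10\rho(R)+10\le w(R)+12,
\]
so $w(G)-w(R)<10$. Suppose that $P$ has $t$ vertices. Their degrees in $G$ sum to $3t-2a(P)-b(P)$. As $P$ is induced, the number of edges of $G$ that meet $P$ is less than this sum by $t-1$, so it equals $2t+1-2a(P)-b(P)$. Also $h(G)-h(R)=t-a(P)+j(P)$. By \eqref{e:weight},
\begin{align*}
w(G)-w(R)&=8t-6\big(2t+1-2a(P)-b(P)\big)+4\big(t-a(P)+j(P)\big)\\
&=8a(P)+6b(P)+4j(P)-6,
\end{align*}
and the lemma follows.
\end{proof}

Observe that $G$ has a removable path with two vertices. If $G$ has a leaf, we can take the leaf and its neighbour, since $G^\circ$ is $2$-connected. Otherwise $G=G^\circ$, and we can apply Lemma~\ref{l:noncut} with $S$ consisting of any one vertex. So a longest removable path has two distinct ends.

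\begin{lemma}\label{l:close}
If $P$ is a longest removable path, then some vertex outside $P$ is adjacent to both ends of $P$.
\end{lemma}

\begin{proof}
Let $R=G-V(P)$, and let $u\in V(R)$ be adjacent to an end of $P$. Then $u$ is heavy in $G$ and has degree at most $2$ in $R$. If $u$ lay on a cycle of $R$, then $u$ would have only one neighbour on $P$ and $R-\{u\}$ would be connected. Adding $u$ to $P$ would then give a longer removable path. Hence $u$ is light in $R$ and is counted by $j(P)$.

An end of $P$ whose degree in $G$ is $1$, $2$ or $3$ has $0$, $1$ or $2$ neighbours in $R$. Together with these neighbours it therefore contributes $4$, $5$ or $4$, respectively, to $4a(P)+3b(P)+2j(P)$. If the two ends had no common neighbour in $R$, this expression would be at least $8$, contrary to Lemma~\ref{l:gain}.
\end{proof}

\begin{lemma}\label{l:square}
Let $P$ be a longest removable path and let $u\notin V(P)$ be adjacent to both of its ends. Then $V(P)\cup\{u\}$ induces a $4$-cycle $C$, and $G-V(C)$ is connected. Exactly two vertices outside $C$ have a neighbour on $C$, and each of them has exactly two such neighbours.
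\end{lemma}

\begin{proof}
Let $R=G-V(P)$. As $R$ is connected and has at least three vertices, $u$ has exactly one neighbour in $R$, and this neighbour is not a leaf of $G$. So $V(P)\cup\{u\}$ induces a cycle $C$, the graph $Q=G-V(C)$ is connected, and no leaf of $G$ has a neighbour on $C$. It follows that $Q^\circ=G^\circ-V(C)$ is connected. It has at least two vertices, since otherwise $R$ would be a path.

Let $b$ be the number of vertices of $C$ with degree $2$ in $G$. Then $b=b(P)$, and $j(P)\ge1$ because $u$ is light in $R$. So $b\le1$ by Lemma~\ref{l:gain}. For each vertex $v$ of $C$ with degree $3$ in $G$, the path $P_v=C-\{v\}$ is removable and has the same length as $P$.

Let $N$ be the set of vertices of $Q$ that have a neighbour on $C$. Every vertex of $N$ has a neighbour in $Q$, so it has one or two neighbours on $C$. We call it \emph{single} or \emph{double} accordingly.

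We claim that every single vertex $z$ is a cut vertex of $Q^\circ$. Suppose not, and let $c$ be the neighbour of $z$ on $C$. As $b\le1$, some neighbour $v$ of $c$ on $C$ has degree $3$ in $G$. The path $P_v$ ends at $c$. Extend it to $z$ and then, if $z$ is adjacent to a leaf of $G$, to that leaf. The resulting path is induced. Its complement consists of the connected graph $Q^\circ-\{z\}$, the leaves of $G$ attached to that graph, and the vertex $v$. Since $z$ is single, the neighbour of $v$ outside $C$ lies in $Q^\circ-\{z\}$. So the extended path is removable and is longer than $P$. This contradiction proves the claim.

The claim has two consequences. First, no vertex of $N$ lies on a cycle of $Q$: a double vertex has degree $1$ in $Q$, and a single vertex is a cut vertex of $Q^\circ$ with degree $2$. Second, there are at least two double vertices, by Lemma~\ref{l:noncut} applied to $G^\circ$ and $V(C)$.

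Choose a vertex $v$ of $C$ that is adjacent to a double vertex. The graph $G-V(P_v)$ is obtained from $Q$ by attaching $v$ as a leaf. Every vertex of $N$ has a neighbour on $P_v$, so in $G-V(P_v)$ every vertex of $N\cup\{v\}$ has degree at most $2$ and lies on no cycle. Hence $j(P_v)\ge|N|+1$, and Lemma~\ref{l:gain} gives
\[
3b+2(|N|+1)\le7.
\]
Therefore $b=0$ and $N$ consists of exactly two vertices, both double. So four edges leave $C$, one from each of its vertices, and $C$ is a $4$-cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:subcubic}]
Let $P$ be a longest removable path of the minimum counterexample $G$. Let $C$ be the $4$-cycle given by Lemmas~\ref{l:close} and~\ref{l:square}, and let $z_1$ and $z_2$ be the two vertices of $Q=G-V(C)$ with neighbours on $C$. Note that $P$ has three vertices, and that $z_1$ and $z_2$ have degree $1$ in $Q$. Let $z'$ be the neighbour of $z_1$ in $Q$. Then $z'\ne z_2$, since otherwise $Q=K_2$ and $G-V(P)$ would be a path.

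Label $C$ as $(p,q,r,s)$ so that $p$ is adjacent to $z_1$ and $q$ is adjacent to $z_2$. The path $P'=[z_1,p,q]$ is induced. It is removable, because $Q-\{z_1\}$ is connected and one end of the edge $rs$ is adjacent to $z_2$. So $P'$ is also a longest removable path. By Lemma~\ref{l:close}, the vertices $z_1$ and $q$ have a common neighbour outside $P'$, and this can only be $r$. But now the three distinct vertices $s$, $z_2$ and $z'$ all have neighbours on the cycle $(z_1,p,q,r)$. This contradicts Lemma~\ref{l:square} applied to $P'$.
\end{proof}

\section{Induced path factors of cubic graphs}\label{s:cubic}

Let $K_4^*$ and $K_{3,3}^*$ be the graphs obtained by subdividing one edge of $K_4$ and of $K_{3,3}$, respectively. The cubic graphs constructed in \cite{AHW} are trees with copies of $K_4^*$ attached. Our extremal graphs have the same end pieces, but their branch vertices are separated by copies of $K_4^-$.

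\begin{lemma}\label{l:extremal}
For every even $n\ge6$ there is a connected cubic graph $G$ on $n$ vertices with $\rho(G)\ge\lfloor(3n+2)/10\rfloor$.
\end{lemma}

\begin{proof}
For $n\in\{6,8\}$ the bound is $2$, and any connected cubic graph will do. For larger $n$ we use Lemma~\ref{l:pieces}, where each $V_i$ is a \emph{piece} that induces $K_4^-$, $K_4^*$ or $K_{3,3}^*$. None of these graphs is a path, so each has induced path number at least $2$. With $s$ pieces, Lemma~\ref{l:pieces} gives $\rho(G)\ge\beta$, where $\beta=2s-|X|-e$.

For $t\ge1$, start with an independent set $X=\{x_1,\dots,x_t\}$. For each $i<t$, add a copy of $K_4^-$ and join one of its degree $2$ vertices to $x_i$ and the other to $x_{i+1}$. Then add $t+2$ copies of $K_4^*$, and join the degree $2$ vertex of each to a vertex of $X$ in such a way that the graph becomes cubic (see Figure~\ref{f:extremal}). This connected graph has
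\[
n=t+4(t-1)+5(t+2)=10t+6\qquad\text{and}\qquad\beta=2(2t+1)-t=3t+2.
\]

We may modify it in two ways. Replacing a copy of $K_4^*$ by $K_{3,3}^*$ adds $2$ to $n$ and leaves $\beta$ unchanged. Alternatively, we may delete the bridge incident with a copy of $K_4^*$, and join its two ends to the two degree $2$ vertices of a new copy of $K_4^-$. This adds $4$ to $n$ and adds $1$ to each of $s$ and $e$, so it adds $1$ to $\beta$. Using at most two modifications, we obtain
\[
(n,\beta)=(10t+8,\,3t+2),\ (10t+10,\,3t+3),\ (10t+12,\,3t+3),\ (10t+14,\,3t+4).
\]
In all cases $\beta=\lfloor(3n+2)/10\rfloor$, which settles every even $n\ge16$. Finally, two copies of $K_4^*$ joined by a bridge have $(n,\beta)=(10,3)$, and the two modifications of this graph have $(n,\beta)=(12,3)$ and $(14,4)$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6,every node/.style={circle,draw,fill=black,inner sep=1.3pt}]
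\node[fill=white,inner sep=2.2pt] (h1) at (-2.2,0) {};
\node[fill=white,inner sep=2.2pt] (h2) at (2.2,0) {};
\node (a) at (-1,0) {}; \node (b) at (1,0) {};
\node (c) at (0,0.7) {}; \node (d) at (0,-0.7) {};
\draw (h1)--(a)--(c)--(b)--(d)--(a) (c)--(d) (b)--(h2);
\foreach \hub/\xx/\ang in {h1/-2.2/145,h1/-2.2/215,h2/2.2/35,h2/2.2/-35}{
\begin{scope}[shift={(\xx,0)},rotate=\ang]
\node (p) at (1.3,0) {};
\node (q) at (2.1,0.6) {}; \node (r) at (2.1,-0.6) {};
\node (s) at (3.3,0.6) {}; \node (t) at (3.3,-0.6) {};
\draw (\hub)--(p)--(q)--(s)--(t)--(r)--(p) (q)--(t) (r)--(s);
\end{scope}}
\end{tikzpicture}
\caption{The case $t=2$, with $26$ vertices and induced path number $8$. The set $X$ is white.}\label{f:extremal}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{t:main}]
A connected cubic graph on $n\ge6$ vertices has weight $3n$ and is not $K_4$. So the upper bound follows from Theorem~\ref{t:subcubic}, and it is attained by Lemma~\ref{l:extremal}.
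\end{proof}

\section{Induced path factors of regular graphs}\label{s:regular}

We begin the proof of Theorem~\ref{t:regular} with a construction. It improves the lower bound on $c_k$ in \cite{AHW} for every odd $k\ge5$.

\begin{lemma}\label{l:oddlower}
If $k\ge3$ is odd, then $c_k\ge\frac12-\frac3{k^2+k+2}$.
\end{lemma}

\begin{proof}
Take a connected $k$-regular graph on a large vertex set $X$, with $|X|=t$. Replace each edge $xy$ by a new copy of $K_{k+1}^-$, joining one of its two nonadjacent vertices to $x$ and the other to $y$. The resulting graph $G$ is connected and $k$-regular, and it has $t(k^2+k+2)/2$ vertices.

In an IPF of $K_{k+1}^-$, at most one path has more than two vertices, and such a path has exactly three. Since $k+1$ is even, $\rho(K_{k+1}^-)\ge(k+1)/2$. Lemma~\ref{l:pieces} now gives $\rho(G)\ge tk(k+1)/4-t$. Dividing by $|V(G)|$ gives the result.
\end{proof}

We turn to upper bounds on $c_k$. Let $k\ge3$ and let $G$ be a connected $k$-regular graph on $n>k+1$ vertices. By Theorem~\ref{t:AMS}, $G$ has an IPF with no one-vertex path. Among all such IPFs, let $\PP$ have the fewest paths. Let $M$ be the set of two-vertex paths of $\PP$, regarded as a perfect matching of the subgraph $F$ induced by their vertices. Let $L=V(G)\setminus V(F)$, and let $d$ be the number of edges between $V(F)$ and $L$. Our aim is to bound $|V(F)|$ in terms of $d$.

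We identify an edge of $M$ with its set of ends, and use the following terms for distinct edges $X,Y\in M$.
\begin{itemize}
\item An end of $X$ \emph{splits} $Y$ if it is adjacent to exactly one end of $Y$.
\item $Y$ is a \emph{child} of $X$ if one end of $X$ is adjacent to both ends of $Y$, and the other end of $X$ is adjacent to neither.
\item $X$ and $Y$ are \emph{twins} if $X\cup Y$ induces a $K_4$.
\item $X$ is \emph{full} if both of its ends have degree $k$ in $F$.
\end{itemize}
The number of edges of $M$ that a vertex $x$ of $F$ splits has the same parity as $\deg_F(x)-1$.

\begin{lemma}\label{l:rules}
The following statements hold, and remain true if $M$ is replaced by any other perfect matching of $F$.
\begin{itemize}
\item[\textup{(i)}] No two edges of $M$ are joined by exactly one edge of $G$.
\item[\textup{(ii)}] If $xx'\in M$, and $x$ splits $Y$ and $x'$ splits $Z$, then $Y=Z$.
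\item[\textup{(iii)}] Each edge of $M$ is a child of at most one edge. The ends of a child have even degree in $F$.
\end{itemize}
\end{lemma}

\begin{proof}
Changing the perfect matching of $F$ does not change the number of paths, so it suffices to consider $M$. If (i) fails then two paths of $\PP$ can be merged into one induced path. If (ii) fails then $Y\cup\{x\}$ and $Z\cup\{x'\}$ induce two paths, which can replace three paths of $\PP$. Either contradicts the choice of $\PP$. Finally, both ends of a child of $X$ split $X$, so by (ii) they split no other edge. This proves (iii).
\end{proof}

If $xx'$ and $zz'$ are twins, then replacing them by $xz$ and $x'z'$ gives another perfect matching of $F$. We call this a \emph{switch}.

\begin{lemma}\label{l:even}
If $k$ is even, then $|V(F)|\le8d$.
\end{lemma}

\begin{proof}
Let $X=xx'$ be a full edge of $M$. Each of $x$ and $x'$ splits an odd number of edges. By Lemma~\ref{l:rules}(ii), they split the same edge $Y=yy'$ and no other. Every other edge of $M$ that is joined to $X$ is therefore a twin or a child of $X$. As $x$ and $x'$ have the same degree in $F$, they are adjacent to equally many children of $X$. So $X$ has either no children or at least two.

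Suppose that $X$ has no children. Let $W$ be the union of $X$ and its twins, so that $|W|=k$. Given $z\in W\setminus X$, perform a switch that matches $x$ to $z$. Since $x$ splits $Y$, Lemma~\ref{l:rules}(i) and (ii) show that $z$ has a neighbour in $Y$ and splits no edge of $M$ other than $Y$. Hence two distinct twins $zz'$ and $z_1z_1'$ of $X$ are joined by four edges or by none. In the latter case the induced paths $[z,x,z_1]$ and $[z',x',z_1']$ could replace three paths of $\PP$. So $W$ is a clique. Each of its vertices therefore has exactly one neighbour outside $W$, and this neighbour is in $Y$.

Suppose that each of $y$ and $y'$ has at least two neighbours in $W$. We could then rematch $W$ so that two of the matching edges each join a neighbour of $y$ to a neighbour of $y'$. Both $y$ and $y'$ would split both of these edges, contrary to Lemma~\ref{l:rules}(ii). Also, neither $y$ nor $y'$ has $k$ neighbours in $W$. So we may assume that $y$ has $k-1$ neighbours in $W$ and $y'$ has one.

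We call the set $S=W\cup Y$ a \emph{cell}, with \emph{gate} $y'$. It has $k+2$ vertices. The gate has $k-2$ neighbours outside $S$, and no other vertex of $S$ has any. Both $y$ and $y'$ split the edge of $M$ in $W$ that contains the neighbour of $y'$, so $y'$ splits no other edge. Hence each neighbour of the gate outside $S$ lies in $L$ or in a child of $Y$.

Every cell induces a $2$-connected graph in which only the gate has outside neighbours, so it is the vertex set of a block of $G$. Distinct blocks share at most one vertex, and cells are unions of edges of $M$, so distinct cells are disjoint. Moreover, an edge of $M$ inside a cell cannot be a child of an edge outside that cell.

Let $M'$ be the set of edges of $M$ that lie in no cell. Suppose that $M'$ has $a$ edges that are not full and $b$ edges that are full. Let there be $s$ cells, and let $d_1$ edges join gates to $L$, so that $a+d_1\le d$. Every full edge in $M'$ has at least two children, and these lie in $M'$. The edges that contain gates have a further $(s(k-2)-d_1)/2$ children in $M'$. By Lemma~\ref{l:rules}(iii) all these children are distinct, so
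\[
2b+\tfrac12\big(s(k-2)-d_1\big)\le a+b.
\]
That is, $2b+s(k-2)\le2a+d_1$. As $k\ge4$, we have $k+2\le3(k-2)$, and therefore
\[
|V(F)|=2a+2b+s(k+2)\le2a+3(2a+d_1)\le8d.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:odd}
If $k$ is odd, then $|V(F)|\le(k+1)d$.
\end{lemma}

\begin{proof}
Say that an edge of $M$ is \emph{marked} if it is not full or it has a child. By Lemma~\ref{l:rules}(iii), both ends of a child have a neighbour in $L$. Suppose that $M$ contains $a_2$ children and $a_1$ other edges that are not full. Then $a_1+2a_2\le d$. At most $a_2$ edges have a child, so at most $(a_1+a_2)+a_2\le d$ edges are marked.

We claim that every unmarked edge $X=xx'$ has a marked twin. Each of $x$ and $x'$ splits an even number of edges, so by Lemma~\ref{l:rules}(ii) we may assume that $x'$ splits none. Consider any other edge of $M$ that contains a neighbour of $x$. It also contains a neighbour of $x'$, by Lemma~\ref{l:rules}(i) and the fact that $X$ has no child. So both of its ends are adjacent to $x'$. Since $x$ and $x'$ both have degree $k$ in $F$, they have the same closed neighbourhood $W$, which is the union of $X$ and its twins.

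As $G$ is connected and $n>k+1=|W|$, some twin $Z=zz'$ of $X$ has an end $z$ with a neighbour $y\notin W$. If $y\in L$ then $Z$ is not full. Otherwise $y$ lies in an edge $Y\in M$ that is disjoint from $W$. Switch to $xz$ and $x'z'$. Neither $x$ nor $x'$ has a neighbour in $Y$, so Lemma~\ref{l:rules}(i) shows that $Y$ is a child of $xz$. If $z'$ had a neighbour in $Y$, then $Y$ would likewise be a child of $x'z'$, contrary to Lemma~\ref{l:rules}(iii). Hence $Y$ is a child of $Z$ in $M$. In both cases $Z$ is marked, as claimed.

An edge has at most $(k-1)/2$ twins, so $|M|\le d+d(k-1)/2$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:regular}]
The right-hand inequalities are given by \cite{AHW} for even $k$ and by Lemma~\ref{l:oddlower} for odd $k$. For the left-hand inequalities, keep the notation above. Every vertex of $L$ has a neighbour in $L$, so $d\le(k-1)|L|$. Lemmas~\ref{l:even} and~\ref{l:odd} therefore give $n\le8k|L|$ for even $k$ and $n\le k^2|L|$ for odd $k$. Every path of $\PP$ that lies in $L$ has at least three vertices, so
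\[
n-2\rho(G)\ge\sum_{P\in\PP}\big(|V(P)|-2\big)\ge\frac{|L|}3.
\]
Hence $\rho(G)\le\big(\frac12-\frac1{48k}\big)n$ for even $k$, and $\rho(G)\le\big(\frac12-\frac1{6k^2}\big)n$ for odd $k$. These bounds hold for every connected $k$-regular graph on $n>k+1$ vertices, which completes the proof.
\end{proof}

We have not tried to optimise the constants $48$ and $6$, and we do not know the exact value of $c_k$ for any $k\ge4$. When $k=3$, the construction in Lemma~\ref{l:oddlower} can be made $2$-connected, and it gives $\rho(G)\ge2n/7$. It is beaten by the graphs of Lemma~\ref{l:extremal}, which have many bridges, but we know of no better construction without bridges or for larger odd $k$.

\begin{question}
Is $\rho(G)\le2n/7+O(1)$ for every $2$-connected cubic graph $G$ on $n$ vertices? Is $c_k=\frac12-\frac3{k^2+k+2}$ for every odd $k\ge5$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AHW}
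S.~Akbari, D.~Horsley and I.\,M.~Wanless, Induced path factors of regular graphs, \emph{J. Graph Theory} \textbf{97} (2021), 260--280; arXiv:1809.04394.

\bibitem{AMS}
S.~Akbari, H.\,R.~Maimani and A.~Seify, A note on induced path decomposition of graphs, arXiv:1912.00322.

\bibitem{cha}
G.~Chartrand, J.~McCanna, N.~Sherwani, J.~Hashmi and M.~Hossain, The induced path number of bipartite graphs, \emph{Ars Combin.} \textbf{37} (1994), 191--208.

\bibitem{EKK}
Y.~Egawa, M.~Kano and A.\,K.~Kelmans, Star partitions of graphs, \emph{J. Graph Theory} \textbf{25} (1997), 185--190.

\bibitem{FL}
K.~Fraughnaugh and S.\,C.~Locke, 11/30 (Finding large independent sets in connected triangle-free 3-regular graphs), \emph{J. Combin. Theory Ser. B} \textbf{65} (1995), 51--72.

\bibitem{le}
H.-O.~Le, V.\,B.~Le and H.~M\"uller, Splitting a graph into disjoint induced paths or cycles, \emph{Discrete Appl. Math.} \textbf{131} (2003), 199--212.

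\bibitem{pen}
I.~Penev, R.\,B.~Sandeep, D.\,K.~Supraja and S.~Taruni, Isometric and induced path partitions: a new upper bound and a characterization of some extremal graphs, preprint.

\bibitem{Reed}
B.~Reed, Paths, stars and the number three, \emph{Combin. Probab. Comput.} \textbf{5} (1996), 277--295.

\bibitem{TT}
C.~Thomassen and B.~Toft, Non-separating induced cycles in graphs, \emph{J. Combin. Theory Ser. B} \textbf{31} (1981), 199--224.

\bibitem{Tut}
W.\,T.~Tutte, How to draw a graph, \emph{Proc. London Math. Soc. (3)} \textbf{13} (1963), 743--767.

\end{thebibliography}

\end{document}
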